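\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
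\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sMb}{\overline{\mathsf M}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\bg}{\mathbf g}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\GW}{\mathrm{GW}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Refined Quiver Invariants and Log Curves of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arg\"uz and Bousseau proved that the coefficients expressing the numerical Donaldson--Thomas (DT) invariants of a quiver with $d$ vertices in terms of attractor invariants are genus $0$ log Gromov--Witten invariants of $d$-dimensional toric varieties. We extend this to refined DT invariants, for every quiver. After the substitution $q=e^{iu}$, the refined coefficients become generating series of reduced log Gromov--Witten invariants of the same toric varieties in all genera, weighted by symplectic periods. The reduced classes live on boundary strata of the moduli spaces, whose usual virtual classes vanish in positive genus when $d\geq 4$. We also prove that globally defined classes with the usual support or splitting property can replace them only if the skew-symmetrized Euler form has rank two.
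\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper compares the refined Donaldson--Thomas (DT) invariants of an arbitrary quiver with potential with virtual counts of log curves of all genera in toric varieties.

For numerical DT invariants and rational curves, the comparison is due to Arg\"uz and Bousseau \cite{AB}. At the end of \cite[\S3.3]{AB} they anticipate that the higher genus invariants of toric surfaces studied in \cite{Bou1} have analogues in higher dimension, related to refined DT invariants. The first difficulty is to define these analogues. If the quiver has $d$ vertices, the relevant spaces of genus $g$ curves have virtual dimension $(3-d)g$, which is negative for $d\geq4$ and $g\geq1$. We construct reduced virtual classes on these spaces and prove the refined correspondence for all $d$. We then determine exactly when the reduction can be replaced by a global construction.

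We introduce the two kinds of invariants in \S\ref{i:dt} and \S\ref{i:gw}, and state the results in \S\ref{i:trop}--\ref{i:global}.

\subsection{Refined DT invariants}\label{i:dt}
Let $(Q,W)$ be a quiver with potential, with a set $Q_0$ of $d$ vertices and with $a_{ij}$ arrows from $i$ to $j$. Let $N=\Z^{Q_0}$, with basis $(s_i)$, and let $M=\Hom(N,\Z)$. Define a skew-symmetric form on $N$ by $\omega(s_i,s_j)=a_{ij}-a_{ji}$. For $n\in N$ we write $\iota_n\omega=\omega(n,-)\in M$, and we denote by $|n|$ the divisibility of $n$ and by $n^\perp$ its annihilator in $M_\RR$. A stability parameter $\theta\in\gamma^\perp$ for a dimension vector $\gamma$ is \emph{generic} if it vanishes only on the elements of $N$ collinear with $\gamma$.

The wall-crossing formula expresses the refined rational DT invariants $\overline\Omega_\gamma^\theta$ through the attractor invariants $\overline\Omega^*_\gamma$:
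\begin{equation}\label{eq:attr}
\overline\Omega_\gamma^\theta=\sum_{\bgam}\frac{F_r^\theta(\bgam;q)}{|\Aut\bgam|}\prod_{i=1}^r\overline\Omega^*_{\gamma_i}\,,
\end{equation}
where $\bgam$ runs over the multisets of non-zero dimension vectors $\gamma_1,\dots,\gamma_r$ with sum $\gamma$ \cite{AP,ABflow,KS}. We follow the conventions of \cite{ABflow}, whose variable $y$ is our $-q^{1/2}$. The coefficients $F^\theta_r$ are Laurent polynomials in $q^{1/2}$, and $(Q,W)$ enters them only through $\omega$. They split as
\[
F_r^\theta(\bgam;q)=\sum_hF^\theta_{r,h}(\bgam;q)
\]
over the attractor flow trees $h$ with root $\theta$, as we recall in \S\ref{s:flow}. The integers studied in \cite{AB} are the values at $q^{1/2}=1$.

We have $F_1^\theta=1$, and for $r\geq2$ the coefficient $F_r^\theta$ is zero unless all the vectors
\[
m_0=-\iota_\gamma\omega\,,\qquad m_i=\iota_{\gamma_i}\omega\quad(1\leq i\leq r)
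\]
are non-zero. Except in \S\ref{s:global}, we assume that $r\geq2$ and that $m_0,\dots,m_r$ are non-zero.

\subsection{Reduced log Gromov--Witten invariants}\label{i:gw}
As in \cite{AB}, a \emph{$\bgam$-fan} is a complete projective fan $\Sigma$ in $M_\RR$ such that, for $1\leq i\leq r$, the half-line $\RR_{\geq0}m_i$ is a ray and the hyperplane $\gamma_i^\perp$ is a union of cones. Let $\cM_g(X_\Sigma)$ be the moduli space of genus $g$ stable log maps to the toric variety $X_\Sigma$ with contact orders $m_0,\dots,m_r$ at marked points $x_0,\dots,x_r$ \cite{AC,GS}. Evaluating the monomials $z^{\gamma_i/|\gamma_i|}$ at the points $x_i$ gives a morphism $\nu\colon\cM_g(X_\Sigma)\to(\PP^1)^r$.

The invariants of \cite{AB} are indexed by certain $(d-2)$-dimensional families $\rho$ of rational tropical curves, which we call \emph{wall types of genus $0$} (Definition \ref{d:wall}). Each comes with a lattice index $k_\rho$. A choice $\bg=(g_v)$ of genera at the vertices of $\rho$, with sum $g$, determines a closed stratum $\cM_{\rho,\bg}$ of $\cM_g(X_\Sigma)$. We construct on it a reduced virtual class of dimension $g+r$ such that
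\begin{equation}\label{eq:virred}
[\cM_{\rho,\bg}]^\vir=\big((-1)^g\lambda_g\big)^{d-2}\cap[\cM_{\rho,\bg}]^\red\,,
\end{equation}
where $\lambda_g$ is the top Chern class of the Hodge bundle. Since $\lambda_g^2=0$ for $g\geq1$, the usual class vanishes in positive genus when $d\geq4$. We define
\[
N_{\rho,\bg}(X_\Sigma)=\int_{[\cM_{\rho,\bg}]^\red}(-1)^g\lambda_g\,\nu^*[\pt]\ \in\Q\,.
\]
For $g=0$ this is the invariant $N_\rho^{\mathrm{toric}}(X_\Sigma)$ of \cite{AB}. For $d=2$ it is an invariant of the kind studied in \cite{Bou1}. For $d=3$ it is an ordinary log Gromov--Witten invariant of $X_\Sigma$, without Hodge insertion, by \eqref{eq:virred}.

The slopes at a vertex $v$ of $\rho$ span a line or a plane (Lemma \ref{l:planar}). In the second case, let $P_v$ be the lattice of integral points of the plane. The subspace $\iota_{N_\RR}\omega\subset M_\RR$ carries the symplectic form $\Omega(\iota_n\omega,\iota_{n'}\omega)=\omega(n,n')$, and we define the \emph{period} of $v$ by
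\begin{equation}\label{eq:period}
\varpi_v=|\Omega(e_1,e_2)|\in\Q_{>0}\,,\qquad (e_1,e_2)\text{ a basis of }P_v\,.
\end{equation}
If the slopes are collinear we put $\varpi_v=1$. The generating series of $\rho$ is
\[
\GW_\rho(u)=k_\rho\sum_{\bg}\Big(\prod_v\varpi_v^{2g_v}\Big)N_{\rho,\bg}(X_\Sigma)\,u^{2g+r-1}\,.
\]

\subsection{Log-tropical correspondence in all genera}\label{i:trop}
Choose general affine hyperplanes parallel to the hyperplanes $\gamma_i^\perp$. Let $S_\rho$ be the set of trivalent trees which refine the tree of $\rho$ and which are realized by tropical curves with legs in these hyperplanes (\S\ref{s:index}). A vertex $w$ of a tree $T\in S_\rho$ lies over a vertex $v(w)$ of $\rho$. We put $\omega_w=|\omega(\gamma',\gamma'')|$, where $\gamma'$ and $\gamma''$ are the sums of the $\gamma_i$ over the two branches below $w$.

\begin{mainthm}\label{A}
Let $\Sigma$ be a $\bgam$-fan and $\rho$ a wall type of genus $0$. With one formal variable $u_v$ for each vertex of $\rho$, we have
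\begin{equation}\label{eq:A}
k_\rho\sum_{\bg}N_{\rho,\bg}(X_\Sigma)\prod_v(\varpi_vu_v)^{2g_v}
=\frac{|\gamma|}{\prod_{i=1}^r|\gamma_i|}\sum_{T\in S_\rho}\ \prod_{w\in V(T)}\frac{2\sin(\omega_wu_{v(w)}/2)}{u_{v(w)}}\,.
\end{equation}
\end{mainthm}

The constant term of \eqref{eq:A} is \cite[Theorem A]{AB}, with the tropical multiplicities written as products over vertices. Our proof does not degenerate the target or glue punctured maps. It moves the computation to the moduli space of curves of compact type.

\subsection{Refined DT-log Gromov--Witten correspondence}\label{i:main}
An attractor flow tree $h$ determines a wall type $\widetilde\rho_h$ of genus $0$, the family of its deformations. Our main result is the following.

\begin{mainthm}\label{B}
Let $(Q,W)$ be a quiver with potential, let $\bgam$ be as in \S\ref{i:dt}, and let $\theta\in\gamma^\perp$ be generic. For every attractor flow tree $h$ with root $\theta$ and leaves $\gamma_1,\dots,\gamma_r$, and every $\bgam$-fan $\Sigma$, we have
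\begin{equation}\label{eq:B}
F^\theta_{r,h}(\bgam;q)=\frac{\prod_{i=1}^r|\gamma_i|}{|\gamma|}\,\frac{\GW_{\widetilde\rho_h}(u)}{\big(2\sin(u/2)\big)^{r-1}}\,,\qquad q^{1/2}=e^{iu/2}\,.
\end{equation}
\end{mainthm}

The hypotheses are those of \cite[Theorem B]{AB}, which is the case $u=0$. For acyclic quivers we deduce a formula for the Betti numbers of the moduli spaces of representations (Corollary \ref{c:betti}).

\subsection{Obstructions to a global theory}\label{i:global}
The reduced classes and the periods are attached to individual strata. One would prefer a single class in each genus, whose intersections with the strata give the refined multiplicities. We call such a system of classes on the moduli spaces of curves of compact type a \emph{global theory} (Definition \ref{d:global}). Classes of Gromov--Witten origin are supported on the curves which carry a map, and they split along separating nodes. Either property alone forces $\omega$ to have rank two.

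\begin{mainthm}\label{C}
For $\omega\neq0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\omega$ has rank $2$;
\item[(ii)] $\omega$ admits a global theory supported on log maps;
\item[(iii)] $\omega$ admits a global theory satisfying the splitting axiom.
\end{itemize}
If $\omega$ has rank at least $4$, then \textup{(ii)} fails already in genus $1$ and \textup{(iii)} in genus $2$.
\end{mainthm}

The periods cannot be omitted from Theorem \ref{B} either, see Example \ref{ex}.

\subsection{Related works}
The closest earlier results are \cite{AB}, in genus $0$, and Bousseau's correspondence for toric surfaces \cite{Bou1}, from which we take the insertion of $(-1)^g\lambda_g$ and the substitution $q=e^{iu}$. Refined DT invariants of acyclic quivers with $\omega$ of rank two are related to higher genus curves in log Calabi--Yau surfaces in \cite[\S8.5]{Bou2}. Each $F^\theta_{r,h}$ is a product of rank two coefficients (Remark \ref{r:factor}), and \cite{Bou1} applies to each factor on a separate surface. Theorem \ref{B} obtains the whole coefficient from one moduli problem, that of curves in $X_\Sigma$. For the ordinary log Gromov--Witten theory of toric threefolds see \cite{Par,MR}. A genus $0$ correspondence for cluster varieties of any dimension is proved in \cite{ABcl}, where the question of a higher genus version is raised again. We do not treat cluster varieties here.

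Blomme studied refined tropical multiplicities defined by a $2$-form in any dimension, and related them to real rational curves \cite{Bl1,Bl2}. Our proof borrows two ideas from Ranganathan and Urundolil Kumaran \cite{RUK}: log maps to a toric variety are described over a double ramification locus, and evaluation classes are traded for boundary classes. Proposition \ref{p:local} is a compact type version of the genus $0$ description in \cite{Ran}. The vertex integral is due to Buryak and Rossi \cite{BR}. Double ramification cycles were used to recover and extend \cite{Bou1} for surfaces in \cite{KSU}.

\section{The tropical problem in higher genus}\label{s:trop}

Throughout the paper the ground field is $\mathbb C$, log structures are fine and saturated, and Chow and cohomology groups have rational coefficients. We fix $\omega$, $\bgam$ and a $\bgam$-fan $\Sigma$.

\subsection{Tropical curves and their types}\label{s:types}

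\begin{definition}
A \emph{tropical curve of genus $g$} consists of a connected metric graph $\Gamma$ with legs $L_0,\dots,L_r$, genera $g_v\geq0$ at the vertices with $b_1(\Gamma)+\sum g_v=g$, and a continuous map $h\colon\Gamma\to M_\RR$. The map $h$ is affine with slope in $M$ on each edge and with slope $m_i$ on $L_i$, and it is \emph{balanced}: the outgoing slopes at each vertex add up to zero.

The curve is \emph{$\Sigma$-stable} if each edge and leg maps into a cone of $\Sigma$, and if each vertex $v$ of genus $0$ and valence at most two is bivalent, with slopes outside the span of the smallest cone containing $h(v)$.
\end{definition}

The \emph{type} of a $\Sigma$-stable curve records the graph, the genera, the slopes, and the smallest cone containing each vertex, edge and leg. The curves of a type $\tau$ are parametrized by the relative interior of a strictly convex cone, which we also denote by $\tau$. Let $\Lambda_\tau\subset\Span\tau$ be the lattice on which all vertex positions and edge lengths are integral.

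Since $\omega(\gamma_i,\gamma_i)=0$, the number $\mu_i(h)=\langle h(x),\gamma_i\rangle$ does not depend on $x\in L_i$. We write $\mu=(\mu_1,\dots,\mu_r)$. This map is linear on each type, and it sends $\Lambda_\tau$ to the lattice
\[
\Lambda_{\bgam}=\bigoplus_{i=1}^r|\gamma_i|\,\Z\subset\RR^r\,.
\]
Each $\mu_i$ has constant sign on a type, because $\gamma_i^\perp$ is a union of cones of $\Sigma$.

Suppose that $\Gamma$ is a tree, rooted at $L_0$. For an edge or leg $E$, let $I_E\subset\{1,\dots,r\}$ index the legs below or equal to $E$, and let $\gamma_E=\sum_{i\in I_E}\gamma_i$ be its \emph{class}. By balancing, the slope of $E$ directed away from the root is $\iota_{\gamma_E}\omega$. Induction from the leaves gives
\begin{equation}\label{eq:moment}
\langle h(x),\gamma_E\rangle=\sum_{i\in I_E}\mu_i(h)\qquad\text{for }x\in E\,.
\end{equation}

A \emph{stable tree} $G$ is a tree with legs and genera as above, whose vertices of genus $0$ have valence at least three. A tropical curve with graph $G$ is determined by its edge lengths and the position $a\in M_\RR$ of the vertex carrying $L_0$. We put
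\[
\sigma_G=M_\RR\times\RR_{\geq0}^{E(G)}\,,\qquad\Lambda_G=M\oplus\Z^{E(G)}\,.
\]
A point of $\sigma_G$ gives exactly one $\Sigma$-stable curve. One contracts the edges of length zero, and inserts a bivalent vertex at every point where the slope is not in the span of the smallest cone containing the image of that point. The types obtained in this way form a fan $\Delta_G$ with support $\sigma_G$. For $\tau\in\Delta_G$, the lattice $\Lambda_\tau$ has finite index in $\Lambda_G\cap\Span\tau$, and these lattices are compatible with passing to faces.

\subsection{Wall types}

\begin{definition}\label{d:wall}
A type $\tau$ is a \emph{wall type} if $\mu(\tau)=0$, $\dim\tau=d-2$, and the half-lines $h(L_0)$, for $h\in\tau$, span $\gamma^\perp$. For a wall type $\rho$ of genus $0$, we denote by $T_\rho$ the stable tree obtained by erasing its bivalent vertices, and we put
\[
k_\rho=[\,M\cap\gamma^\perp:a(\Lambda_\rho)+\Z m_0\,]\,.
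\]
\end{definition}

The wall types of genus $0$ are the faces $\rho$ of \cite[Theorem A]{AB}, and $k_\rho$ is the tropical coefficient used there.

\begin{lemma}\label{l:trees}
The wall types whose graph is a tree are exactly the types $(\rho,\bg)$ obtained by assigning genera to the vertices of a wall type $\rho$ of genus $0$. All their slopes are non-zero.
\end{lemma}

\begin{proof}
For a wall type $\tau$, the position of $L_0$ defines a linear map from $\Span\tau$ onto $\gamma^\perp/\RR m_0$. By dimension, this map is injective. So no edge has slope zero, since its length could be varied without moving $L_0$. In particular there is no univalent vertex. Likewise, the slope at a bivalent vertex is not in the span of the cone of that vertex, since otherwise the vertex could slide. If the graph is a tree, forgetting the genera therefore leaves a $\Sigma$-stable type of genus $0$ with the same cone. The converse is clear.
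\end{proof}

The next lemma is a variant of \cite[\S1.4]{AB} which allows bivalent vertices. For a vertex $v$ of a tree, let $N_v\subset N_\RR$ be the span of the classes of the edges and legs at $v$.

\begin{lemma}\label{l:planar}
Let $\rho$ be a type of genus $0$ with non-zero slopes, such that $\mu(\rho)=0$ and the half-lines $h(L_0)$ span $\gamma^\perp$. Then $\dim N_v\leq2$ for every vertex $v$. If $\dim N_v=2$, then $\omega$ is non-degenerate on $N_v$.
\end{lemma}

\begin{proof}
Let $U_v$ and $U_E$ be the linear spans of all $h(v)$ and all $h(E)$, for $h\in\rho$. By \eqref{eq:moment}, $U_v\subset N_v^\perp$ and $U_E\subset\gamma_E^\perp$. If $v$ is a vertex of $E$, then $U_E=U_v+\RR\,\iota_{\gamma_E}\omega$. We prove the lemma together with the equalities $\dim U_E=d-1$, by induction from the root.

Suppose that the parent edge or leg $E$ of $v$ has $\dim U_E=d-1$. Then $\dim U_v\geq d-2$, so $\dim N_v\leq2$. If $\dim N_v=1$, the slopes at $v$ are parallel and non-zero, so $U_{E'}=U_E$ for each child $E'$. If $\dim N_v=2$, then $U_v=N_v^\perp$ and $\iota_{\gamma_E}\omega\notin N_v^\perp$. Hence $\omega$ is non-degenerate on $N_v$. Then $\iota_{\gamma_{E'}}\omega\notin N_v^\perp$ for each child $E'$, and $\dim U_{E'}=d-1$.
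\end{proof}

In particular, the periods \eqref{eq:period} are well defined and positive.

\subsection{Trivalent refinements and lattice indices}\label{s:index}
We call $\epsilon\in\RR^r$ \emph{general} if it does not lie on the topological boundary of $\mu(\sigma_T)\subset\RR^r$ for any trivalent tree $T$. Fix a general $\epsilon$; the affine hyperplanes of \S\ref{i:trop} are given by $\gamma_i=\epsilon_i$. For a wall type $\rho$ of genus $0$, let
\[
S_\rho=\{\,T\text{ trivalent}\mid T\text{ contracts to }T_\rho\text{ and }\epsilon\in\mu(\sigma_T)\,\}\,.
\]
The following lemma is a form of the product formula of \cite[\S1.6]{AB}.

\begin{lemma}\label{l:index}
Let $\rho$ be a wall type of genus $0$ and $T$ a trivalent tree contracting to $T_\rho$. The map $\mu\colon\Span\sigma_T\to\RR^r$ is surjective if and only if $\omega_w\neq0$ for all $w\in V(T)$. In that case its kernel is $\Span\rho$, and every sublattice $\Lambda\subset\Lambda_T$ of finite index with $\Lambda\cap\Span\rho=\Lambda_\rho$ satisfies
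\begin{equation}\label{eq:index}
k_\rho\,\frac{[\Lambda_{\bgam}:\mu(\Lambda)]}{[\Lambda_T:\Lambda]}=\frac{|\gamma|}{\prod_i|\gamma_i|}\prod_{w\in V(T)}\omega_w\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=\{(t,b)\in\Z^r\times M\mid\sum t_i=\langle b,\gamma\rangle\}$. By \eqref{eq:moment}, we have a map
\[
\Psi\colon\Lambda_T\oplus\Z\longrightarrow\Pi\,,\qquad(h,\ell)\longmapsto(\mu(h),\,a+\ell m_0)
\]
between lattices of rank $d+r-1$. For a vertex $w$, write $I_w$, $\gamma_w$ and $\ell_w$ for the index set, class and length of its parent edge, with $\ell_w=\ell$ when the parent is $L_0$. We use $b=a+\ell m_0$ and the $\ell_w$ as coordinates on $\Lambda_T\oplus\Z$. Then
\begin{equation}\label{eq:flow}
\mu_i=\langle b,\gamma_i\rangle+\sum_{w\,:\,i\in I_w}\ell_w\,\omega(\gamma_w,\gamma_i)\,.
\end{equation}
So $\det\Psi$ is, up to sign, the determinant of the map $\Z^{V(T)}\to\{t\in\Z^r\mid\sum t_i=0\}$ obtained by setting $b=0$. Choose a child $E_w$ of each $w$. The sums $\sum_{i\in I_{E_w}}t_i$ are integral coordinates on the target. By \eqref{eq:flow}, the coordinate indexed by $w$ equals $\pm\omega_w\ell_w$ plus terms involving only ancestors of $w$. Indeed, a vertex $x$ below $E_w$ contributes $\ell_x\omega(\gamma_x,\gamma_x)=0$. Hence
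\begin{equation}\label{eq:det}
|\det\Psi|=\prod_w\omega_w\,.
\end{equation}
This much holds for every trivalent tree.

If the determinant is non-zero, then $\mu$ is surjective. Conversely, suppose that $\mu$ is surjective. Its kernel has dimension $d-2$ and contains $\rho$, so it is $\Span\rho$. As $\rho$ is a wall type, $\Psi$ maps $\Span\rho\oplus\RR$ onto $0\times\gamma^\perp$. So $\Psi$ is surjective over $\RR$.

The projection $\Pi\to\Z^r$ has kernel $M\cap\gamma^\perp$, and its image has index $|\gamma|$. The lattice $\Psi(\Lambda\oplus\Z)$ meets the kernel in $a(\Lambda_\rho)+\Z m_0$ and projects onto $\mu(\Lambda)$. Computing its index in $\Pi$ in two ways gives
\[
[\Lambda_T:\Lambda]\prod_w\omega_w=k_\rho\,\frac{[\Z^r:\mu(\Lambda)]}{|\gamma|}\,.
\]
This is \eqref{eq:index}, because $[\Z^r:\Lambda_{\bgam}]=\prod_i|\gamma_i|$.
\end{proof}

\section{Reduced counts of stable log maps in toric varieties}\label{s:log}

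In \S\ref{s:amb} we embed $\cM_g(X_\Sigma)$ in a log smooth stack. We use the embedding in \S\ref{s:red} to define the reduced classes, and we describe it over curves of compact type in \S\ref{s:ct}.

\subsection{The ambient stack}\label{s:amb}
Let $\TT=M\otimes\GG_m$ and $\mathcal A=[X_\Sigma/\TT]$. For a log scheme $Y$ we write $\sM_Y$ for the log structure and $\sMb_Y$ for the ghost sheaf. A log morphism $Y\to\mathcal A$ is a section $\alpha$ of $M\otimes\sMb_Y^\gp$ which, at each geometric point $y$, maps $\Hom(\sMb_{Y,y},\RR_{\geq0})$ into a cone of $\Sigma$. The lifts of $\alpha$ to $M\otimes\sM_Y^\gp$ form a $\TT$-torsor $\cP(\alpha)$, and the sections of $\cP(\alpha)$ are the lifts of the morphism to $X_\Sigma$.

The stack of basic prestable log maps $(C,\alpha)$ to $\mathcal A$, of genus $g$ and with contact orders $m_0,\dots,m_r$, is algebraic and log smooth of dimension $3g-2+r$ \cite{AW}. Balancing means that $\cP(\alpha)$ has degree zero on each component of $C$. A lift to $X_\Sigma$ is stable exactly when the tropicalization is $\Sigma$-stable. Balancing and stability are open conditions \cite[\S1.3]{RUK}.

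Let $\cY_g$ be the stack of triples $(C,\alpha,s)$, where $(C,\alpha)$ is balanced and $\Sigma$-stable, and $s$ is a section of $x_0^*\cP(\alpha)$. It is a $\TT$-torsor over an open part of the previous stack. So it is log smooth of dimension $3g+r+d-2$, and the locus of type $\tau$ has codimension $\dim\tau$.

Let $\cJ$ be the semi-abelian scheme of line bundles of multidegree zero on the universal curve. The normal bundle of its zero section is the dual $\EE^\vee$ of the Hodge bundle. The torsor $\cP(\alpha)$ defines a section $\aj$ of $\cJ\otimes M$ over $\cY_g$. The section $s$ extends to $C$ if and only if $\aj=0$, and the extension is then unique. Thus
\begin{equation}\label{eq:zero}
\cM_g(X_\Sigma)=\{\aj=0\}\subset\cY_g\,.
\end{equation}

The pullback of $z^{\gamma_i/|\gamma_i|}$ to a stable log map over a base $S$ has slope zero along $L_i$. It therefore restricts along $x_i$ to a section of $\sM_S^\gp$, whose class in $\sMb_S^\gp$ is $\mu_i/|\gamma_i|$. As $\mu_i$ has constant sign on each type, we obtain a log morphism
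\[
\nu\colon\cM_g(X_\Sigma)\longrightarrow(\PP^1)^r\,,
\]
which for $g=0$ is that of \cite[\S2.3]{AB}. We identify the cocharacter lattice of $(\PP^1)^r$ with $\Lambda_{\bgam}$, so that $\nu$ tropicalizes to $\mu$. The composition of $\nu$ with the projection to $[(\PP^1)^r/\GG_m^r]$ depends only on $\alpha$, and so it is defined on all of $\cY_g$.

\subsection{Reduced classes}\label{s:red}
Let $\tau$ be a wall type of genus $g$. Let $\cY_\tau\subset\cY_g$ be the closure of the locus of type $\tau$, with its reduced structure. It has pure dimension $3g+r$. Let $\cM_\tau$ be its intersection with $\cM_g(X_\Sigma)$, a proper Deligne--Mumford stack.

The obstruction theory of $\cM_g(X_\Sigma)$ relative to $\cY_g$ is given by $R\pi_*\cO_C(-x_0)\otimes M=\EE^\vee\otimes M[-1]$, where $\pi$ is the universal curve; compare \cite[\S4]{ACGS}. The usual virtual class of $\cM_\tau$ is the virtual pullback of $[\cY_\tau]$. In terms of the Segre class of the normal cone \cite[Proposition 6.1]{Ful}, it is
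\[
[\cM_\tau]^\vir=\big\{c(\EE^\vee)^d\cap s(\cM_\tau,\cY_\tau)\big\}_{(3-d)g+r}\,.
\]

\begin{definition}\label{d:red}
The \emph{reduced class} and the \emph{reduced invariant} of a wall type $\tau$ are
\[
[\cM_\tau]^\red=\big\{c(\EE^\vee)^2\cap s(\cM_\tau,\cY_\tau)\big\}_{g+r}\,,\qquad
N_\tau(X_\Sigma)=\int_{[\cM_\tau]^\red}(-1)^g\lambda_g\,\nu^*[\pt]\,.
\]
\end{definition}

The definition involves no choices. In genus $0$ we have $\cM_\tau=\cY_\tau$, so $[\cM_\tau]^\red$ is the fundamental class and $N_\tau$ is the invariant of \cite[\S2.4]{AB}. If the graph of $\tau$ has a cycle, then $N_\tau=0$, because $\lambda_g$ vanishes on families of curves with a non-separating node. By Lemma \ref{l:trees}, the remaining wall types are the types $(\rho,\bg)$. For these, we now show that the reduced class is the virtual class of a smaller obstruction theory.

Let $\tau=(\rho,\bg)$, and let $G$ be the stable tree obtained by erasing the bivalent vertices of genus $0$. Each edge of $G$ has legs on both sides. A stable curve has at most one node inducing a given splitting of the genus and a given partition of the markings into two non-empty sets. Hence $\Mbar_G=\prod_{v\in V(G)}\Mbar_{g_v,n_v}$, where $n_v$ is the valence of $v$, is a closed substack of $\Mbar_{g,r+1}$. For the same reason, a stable graph has at most one contraction to $G$.

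Stabilization maps $\cY_\tau$ to $\Mbar_G$. So $\cJ=\prod_v\cJ_v$ and $\EE=\bigoplus_v\EE_v$ over $\cY_\tau$. If the slopes at $v$ span a plane, let $P_v$ be as in \S\ref{i:gw}. Otherwise, let $P_v\subset M$ be any saturated sublattice of rank two which contains them.

\begin{proposition}\label{p:red}
Over $\cY_\tau$, the section $\aj$ factors through the subgroup scheme
\[
\cJ_\tau=\prod_{v\in V(G)}\cJ_v\otimes P_v\ \subset\ \cJ\otimes M\,.
\]
We have $[\cM_\tau]^\red=0^![\cY_\tau]$, where $0$ is the zero section of $\cJ_\tau$, and \eqref{eq:virred} holds.
\end{proposition}

\begin{proof}
Since $\cY_\tau$ is reduced and $\cJ_\tau$ is closed, we can check the factorization at a geometric point $(C,\alpha,s)$. Choose a node of $C$ over each of the nodes given by the edges of $G$. These nodes cut $C$ into connected subcurves $C_v$. Let $n\in N$ annihilate $P_v$. The piecewise linear function $\langle\alpha,n\rangle$ on the dual graph of $C_v$ is balanced, and it has slope zero on the edges and legs leaving that graph. By the maximum principle, all its slopes are zero. So $\langle\alpha,n\rangle|_{C_v}$ is pulled back from the base, and the associated line bundle on $C_v$ is trivial. This proves the factorization.

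By \eqref{eq:zero}, $\cM_\tau$ is the zero locus of this section of $\cJ_\tau$. Its normal cone in $\cY_\tau$ therefore embeds in $\bigoplus_v\EE_v^\vee\otimes P_v\simeq(\EE^\vee)^{\oplus2}$, and $0^![\cY_\tau]$ is the class of Definition \ref{d:red} by \cite[Proposition 6.1]{Ful}. Now view the same cone inside $(\EE^\vee)^{\oplus2}\oplus(\EE^\vee)^{\oplus(d-2)}$. Its intersection with the zero section is $[\cM_\tau]^\vir$ by the same formula, and it is $c_g(\EE^\vee)^{d-2}\cap[\cM_\tau]^\red$ by the excess intersection formula.
\end{proof}

\subsection{Curves of compact type}\label{s:ct}
Let $B=\cM^\ct_{g,r+1}$ be the moduli stack of stable curves of compact type, with its divisorial log structure, and let $\cY^\ct$ be its preimage in $\cY_g$. We write $B_G\subset B$ for the closed stratum of a stable tree $G$. On the universal curve over $B$ there is a unique balanced section $\alpha_0$ of $M\otimes\sMb^\gp$ which has slope $m_i$ along each $L_i$ and is zero at the vertex carrying $L_0$. The torsor $\cP(\alpha_0)$ defines the Abel--Jacobi section of $\cJ\otimes M$ over $B$, which on smooth curves is given, up to sign, by $\sum_im_ix_i$.

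The fan $\Delta_G$ and the lattices $\Lambda_\sigma$ define a toric Deligne--Mumford stack $\cX_G$ \cite{GM}. The chart of a maximal cone $\sigma$ is the quotient of the affine toric variety of $(\sigma,\Lambda_\sigma)$ by the kernel of $\Lambda_\sigma\otimes\GG_m\to\Lambda_G\otimes\GG_m$. Its torus fixed point thus has a stabilizer of order $[\Lambda_G:\Lambda_\sigma]$. A log morphism $S\to\cX_G$ is a section of $\Lambda_G\otimes\sM_S^\gp$ satisfying the following condition:
\begin{itemize}
\item[$(*)$] at each geometric point $y$ of $S$, the induced map $\Hom(\sMb_{S,y},\NN)\to\Lambda_G$ lands in $\sigma\cap\Lambda_\sigma$ for some $\sigma\in\Delta_G$.
\end{itemize}
The projection $\cX_G\to\mathbb A^{E(G)}$ is proper, since the support of $\Delta_G$ is $M_\RR\times\RR_{\geq0}^{E(G)}$.

\begin{proposition}\label{p:local}
A point of $B$ with dual graph $G$ has an \'etale neighbourhood $U$, with a strict smooth morphism $U\to\mathbb A^{E(G)}$, such that
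\[
\cY^\ct\times_BU\simeq\cX_G\times_{\mathbb A^{E(G)}}U\,,
\]
compatibly with the types of strata. In particular $\cY^\ct$ is a Deligne--Mumford stack, proper over $B$. The section $\aj$ on $\cY^\ct$ is the pullback of the Abel--Jacobi section.
\end{proposition}

\begin{proof}
Choose $U$ on which smoothing parameters of the nodes define a strict smooth morphism to $\mathbb A^{E(G)}$ and on which $x_0^*\cP(\alpha_0)$ is trivial. Fix a trivialization. We compare the two stacks as categories over fine and saturated log schemes $S$ over $U$. Let $C'$ be the corresponding stable log curve over $S$.

Consider an object $(C,\alpha,s)$ over $S$ with stabilization $C'$. All unstable components of $C$ are bivalent. So $C\to C'$ is the log modification given by a subdivision of the edges and legs of the tropical curves of $C'$, with lengths in $\sMb_S$ and compatible with generization. Conversely, such a subdivision determines $C$, see for instance \cite{MW}. Since the graphs are trees, balancing forces $\alpha$ and the pullback of $\alpha_0$ to have the same slopes. Hence $\alpha=\alpha_0+a$ for a unique section $a$ of $M\otimes\sMb_S^\gp$. The torsors $\cP(\alpha)$ and $\cP(\alpha_0)$ differ by the pullback of $\cP(a)$ from $S$, which proves the last assertion. Moreover $s$ becomes a section of $\cP(a)$, so $(a,s)$ is a section of $M\otimes\sM_S^\gp$. Together with the smoothing parameters, it gives a section of $\Lambda_G\otimes\sM_S^\gp$.

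Conversely, start from a section $(a,s)$ of $M\otimes\sM^\gp_S$. At a geometric point $y$, the function $\alpha_0+a$ is a family of tropical curves over $\Hom(\sMb_{S,y},\RR_{\geq0})$. We need a subdivision which makes the curves over the interior of this cone $\Sigma$-stable. By \S\ref{s:types}, there is only one candidate on each curve. These candidates form a subdivision with lengths in $\sMb_{S,y}$ exactly when their type is constant and the new lengths are integral linear functions. This is condition $(*)$. Stability passes to faces, so by uniqueness the subdivisions are compatible with generization. Hence $(a,s)$ comes from an object $(C,\alpha,s)$ if and only if $(*)$ holds, and this object is unique up to unique isomorphism.
\end{proof}

\section{The log-tropical correspondence in all genera}\label{s:proof}

In this section we fix a wall type $\tau=(\rho,\bg)$ of genus $g$, with stable tree $G$, and a general $\epsilon\in\RR^r$. We write $N_\tau$ as an integral over a combination of strata of $B$, find the coefficients of the strata, and evaluate the integrals.

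\subsection{Moving the constraints to the boundary}\label{s:move}
The class $\lambda_g$ vanishes on $\Mbar_{g,r+1}\setminus B$. So for $\beta\in A_g(B)$, the degree of $\lambda_g$ on an extension of $\beta$ to $\Mbar_{g,r+1}$ does not depend on the extension. We denote it by $\int\lambda_g\cap\beta$. It follows that $N_\tau$ can be computed after restricting to $\cY^\ct$ and pushing forward to $B$. Let
\[
\Xi\in A^{2g}(B_G)
\]
be the pullback, by the Abel--Jacobi section, of the class of the zero section of $\prod_v\cJ_v\otimes P_v$.

There are finitely many stable trees $G'$ of genus $g$. Choose a complete fan in $\RR^r$, smooth for the lattice $\Lambda_{\bgam}$ and refining the fan of orthants, such that $\mu(\sigma)$ is a union of cones for all $G'$ and all $\sigma\in\Delta_{G'}$. Let $V\to(\PP^1)^r$ be the corresponding toric modification. Let $\kappa$ be a maximal cone containing $\epsilon$, and let $D_1,\dots,D_r$ be the divisors of $V$ given by its rays. The class $[\pt]$ pulls back to $D_1\cdots D_r$ on $V$. As $\epsilon$ is general, every trivalent tree $T$ satisfies
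\begin{equation}\label{eq:kappa}
\kappa\subset\mu(\sigma_T)\iff\epsilon\in\mu(\sigma_T)\,.
\end{equation}

Let $\widetilde\cY\to\cY^\ct$ be the log modification obtained by pulling back $[V/\GG_m^r]\to[(\PP^1)^r/\GG_m^r]$. Proposition \ref{p:local} describes it locally, with $\Delta_{G'}$ replaced by the fan of cones $\sigma_0\cap\mu^{-1}(\kappa')$. Here $\sigma_0\in\Delta_{G'}$, the cone $\kappa'$ belongs to the fan of $V$, and the lattice is induced by $\Lambda_{\sigma_0}$. The image under $\mu$ of such a cone is $\mu(\sigma_0)\cap\kappa'$. This is a convex union of faces of $\kappa'$, so it is a face of $\kappa'$.

Since $\mu(\tau)=0$, the cone $\tau$ is not subdivided. Its closed stratum $\widetilde\cY_\tau$ is proper and birational over $\cY_\tau\cap\cY^\ct$. Let $p\colon\widetilde\cY_\tau\to B_G$ be the projection, which is proper. The divisors $D_j$ are torus invariant, so they define Cartier divisors on $\widetilde\cY$, again denoted by $D_j$. On the zero locus of $\aj$, their product is the pullback of $\nu^*[\pt]$. The Gysin map $0^!$ commutes with proper push-forward and with Chern classes. So Proposition \ref{p:red} and the projection formula give
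\begin{equation}\label{eq:NZ}
N_\tau(X_\Sigma)=(-1)^g\int\lambda_g\,\Xi\cap\cZ\,,\qquad\cZ=p_*\big(D_1\cdots D_r\cap[\widetilde\cY_\tau]\big)\in A_{3g}(B_G)\,.
\end{equation}

\subsection{Decomposition into strata}

\begin{lemma}\label{l:coeff}
The class $\cZ$ is a linear combination of the strata $[B_{G'}]$, where $G'$ runs over the stable trees with $r-2$ edges which contract to $G$. If $G'$ is trivalent, with underlying tree $T$, its coefficient in this combination is
\[
\frac1{k_\rho}\,\frac{|\gamma|}{\prod_i|\gamma_i|}\prod_{w\in V(T)}\omega_w\quad\text{if }T\in S_\rho\,,\qquad\text{and }0\text{ otherwise.}
\]
\end{lemma}

\begin{proof}
The divisors $D_1,\dots,D_r$ meet $\widetilde\cY_\tau$ in the union of the strata of the cones $\sigma\supset\tau$ with $\mu(\sigma)=\kappa$. Let $\sigma$ be minimal with this property. The fibre of $\sigma/\tau\to\kappa$ over an interior point of $\kappa$ is a polyhedron containing no line, so it has a vertex. The map $\mu$ is injective on the smallest face of $\sigma/\tau$ containing this vertex, and that face maps onto $\kappa$. By minimality, $\sigma/\tau\to\kappa$ is bijective.

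Thus the intersection is proper. In the toric chart of $\sigma$, the equations of the $D_j$ define a finite toric morphism from the affine toric variety of $(\sigma/\tau,\Lambda_\sigma/\Lambda_\tau)$ to $\mathbb A^r$. It has degree $[\Lambda_{\bgam}:\mu(\Lambda_\sigma)]$, and only the fixed point lies over the origin. Therefore
\[
D_1\cdots D_r\cap[\widetilde\cY_\tau]=\sum_\sigma[\Lambda_{\bgam}:\mu(\Lambda_\sigma)]\,[\widetilde\cY_\sigma]\,,
\]
where the sum is over the strata of the cones $\sigma\supset\tau$ of dimension $d+r-2$ with $\mu(\sigma)=\kappa$.

By Proposition \ref{p:local}, the stratum $\widetilde\cY_\sigma$ maps onto $B_{G'}$, where $G'$ is the stable tree such that $\sigma$ meets the interior of $\sigma_{G'}$. Its push-forward is zero unless $\dim B_{G'}=3g$, that is, unless $G'$ has $r-2$ edges. In that case $\sigma$ is a maximal cone in $\sigma_{G'}$, and $\widetilde\cY_\sigma$ is locally the pullback of a torus fixed point. A trivalent $G'$ has no automorphisms. So for such a $G'$, the cone $\sigma$ contributes
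\begin{equation}\label{eq:contrib}
\frac{[\Lambda_{\bgam}:\mu(\Lambda_\sigma)]}{[\Lambda_{G'}:\Lambda_\sigma]}
\end{equation}
to the coefficient of $[B_{G'}]$.

It remains to count these cones when $G'$ is trivalent with underlying tree $T$, so that $\sigma_{G'}=\sigma_T$. If there is one, then $\kappa\subset\mu(\sigma_T)$, and $T\in S_\rho$ by \eqref{eq:kappa}. Conversely, let $T\in S_\rho$. Then $\mu$ is surjective on $\Span\sigma_T$, with kernel $\Span\tau$ by Lemma \ref{l:index}. So $\mu$ identifies the star of $\tau$ with a subfan of the fan of $V$ whose support is $\mu(\sigma_T)$. By \eqref{eq:kappa}, exactly one cone $\sigma$ of the star maps onto $\kappa$. Lemma \ref{l:index}, applied to $\Lambda=\Lambda_\sigma$, evaluates \eqref{eq:contrib}.
\end{proof}

\subsection{The proof of the correspondence}
We use the following theorem of Buryak and Rossi \cite[Theorem 2.1]{BR}. Let $\mathbf a,\mathbf b\in\Z^3$ be vectors whose entries add up to zero, and let $\mathrm{DR}_g$ denote the double ramification cycle. Then
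\begin{equation}\label{eq:BR}
\int_{\Mbar_{g,3}}\lambda_g\,\mathrm{DR}_g(\mathbf a)\,\mathrm{DR}_g(\mathbf b)=\frac{(a_1b_2-a_2b_1)^{2g}}{4^g\,(2g+1)!}\,.
\end{equation}
On curves of compact type, $\mathrm{DR}_g(\mathbf a)$ is the pullback of the zero section of $\cJ$ by the Abel--Jacobi section of $\mathbf a$, see \cite{Hain,MW}. We put
\[
\mathsf s(x)=\frac{\sin(x/2)}{x/2}=\sum_{g\geq0}\frac{(-1)^gx^{2g}}{4^g\,(2g+1)!}\,.
\]

\begin{theorem}[\textbf{Theorem \ref{A}}]\label{t:A}
Formula \eqref{eq:A} holds for every wall type $\rho$ of genus $0$ and every general $\epsilon$.
\end{theorem}

\begin{proof}
We evaluate \eqref{eq:NZ} on each stratum $B_{G'}$ of Lemma \ref{l:coeff}. Pulled back to $\prod_{w\in V(G')}\cM^\ct_{g_w,n_w}$, the class $\lambda_g\Xi$ becomes $\prod_w\lambda_{g_w}\Xi_w$. Here $\Xi_w$ is the product of the two double ramification cycles given by the coordinates of the slopes at $w$ in a basis of $P_{v(w)}$. The factor $\lambda_{g_w}\Xi_w$ has codimension $3g_w$, which exceeds $\dim\Mbar_{g_w,n_w}$ when $n_w\leq2$. So $G'$ contributes only if all its vertices have valence at least three. Since it has $r+1$ legs and $r-2$ edges, it is then trivalent.

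A trivalent tree does not contract to a tree with a bivalent vertex. So $N_\tau=0$ if $\bg$ is non-zero at a bivalent vertex of $\rho$, in agreement with \eqref{eq:A}. Otherwise, the contributing $G'$ are given by a tree $T\in S_\rho$ and genera $g_w$ with $\sum_{v(w)=v}g_w=g_v$ for each $v$.

Let $w$ be a vertex of $T\in S_\rho$, with children of classes $\gamma'$ and $\gamma''$. We have $|\Omega(\iota_{\gamma'}\omega,\iota_{\gamma''}\omega)|=\omega_w\neq0$. So the determinant of these two slopes in $P_{v(w)}$ is $\pm\omega_w/\varpi_{v(w)}$, and \eqref{eq:BR} gives
\begin{equation}\label{eq:vertex}
\sum_{g_w\geq0}(-1)^{g_w}(\varpi_{v(w)}u_{v(w)})^{2g_w}\int\lambda_{g_w}\Xi_w=\mathsf s(\omega_wu_{v(w)})\,.
\end{equation}
Summing over $\bg$ and using Lemma \ref{l:coeff}, we find that the left side of \eqref{eq:A} equals
\[
\frac{|\gamma|}{\prod_i|\gamma_i|}\sum_{T\in S_\rho}\ \prod_{w\in V(T)}\omega_w\,\mathsf s(\omega_wu_{v(w)})\,.
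\]
This is the right side of \eqref{eq:A}.
\end{proof}

\section{Refined DT invariants, flow trees and log curves}\label{s:dt}

We recall the refined flow tree formula in \S\ref{s:flow}, and combine it with Theorem \ref{A} in \S\ref{s:main}.

\subsection{The refined flow tree formula}\label{s:flow}
Fix a generic $\theta\in\gamma^\perp$. We always extend the root edge of an attractor flow tree to a leg. The definition of \cite[\S4.1]{AB} then reads as follows.

\begin{definition}
An \emph{attractor flow tree} with root $\theta$ is a tropical curve $h$ of genus $0$, with stable graph and non-zero slopes, such that $\mu(h)=0$, the point $\theta$ is in the interior of $h(L_0)$, and $\omega$ is non-zero on $N_v$ for every vertex $v$. We denote by $\widetilde\rho_h$ the type of the associated $\Sigma$-stable curve.
\end{definition}

The next lemma is contained in \cite[\S4]{AB}. We include its short proof.

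\begin{lemma}
The type $\rho=\widetilde\rho_h$ is a wall type.
\end{lemma}

\begin{proof}
Each $\mu_i$ has constant sign on $\rho$ and vanishes at an interior point, so $\mu(\rho)=0$. The images of $L_0$ span a rational subspace of $\gamma^\perp$ which contains the generic point $\theta$, so they span $\gamma^\perp$. By Lemma \ref{l:planar}, $\omega$ is non-degenerate on $N_v$ for each vertex $v$ of $T_\rho$. The line containing the parent edge of $v$ therefore meets $N_v^\perp$ in a single point, which is the position of $v$. By induction from the root, a curve in $\rho$ is determined by the position of $L_0$ in $\gamma^\perp/\RR m_0$. Hence $\dim\rho=d-2$.
\end{proof}

Let $T$ be a trivalent tree with $\omega_w\neq0$ for all $w$, and let $\epsilon\in\RR^r$ satisfy $\sum\epsilon_i=0$. By \eqref{eq:det}, the equations \eqref{eq:flow} with $b=\theta$ and $\mu=\epsilon$ have a unique real solution $(\ell_w(\epsilon))_w$. We say that $T$ \emph{contributes} if all $\ell_w(\epsilon)$ are positive. The flow tree formula \cite[Theorem 1.2]{ABflow} states that, for $\epsilon$ small and generic,
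\begin{equation}\label{eq:ftf}
F_r^\theta(\bgam;q)=\sum_{T\text{ contributing}}\ \prod_{w\in V(T)}[\omega_w]_q\,,\qquad[n]_q=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}\,.
\end{equation}
To match the notation of \cite{ABflow}, note that the $\ell_w(\epsilon)$ are the steps of the discrete attractor flow starting at $(\theta(\gamma_i)-\epsilon_i)_i$. With $y=-q^{1/2}$, the factor attached there to $w$ is $[\omega_w]_q$ if the step is positive, and zero if it is negative.

If $T$ contributes and $\epsilon$ is small, then all $\ell_w(0)$ are non-negative. The first step is non-zero because $\theta$ is generic. Contracting the edges with $\ell_w(0)=0$ therefore gives an attractor flow tree, the \emph{limit} of $T$. The coefficient $F^\theta_{r,h}(\bgam;q)$ is the part of \eqref{eq:ftf} coming from the trees with limit $h$. At $q^{1/2}=1$ this is the expression for $F_{r,h}^\theta$ in \cite[\S4.2]{AB}.

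\subsection{The refined correspondence}\label{s:main}

\begin{theorem}[\textbf{Theorem \ref{B}}]\label{t:B}
Formula \eqref{eq:B} holds for every generic $\theta$, every attractor flow tree $h$ with root $\theta$, and every $\bgam$-fan.
\end{theorem}

\begin{proof}
The cones $\mu(\sigma_T)$ are invariant under translation by the subspace $\mu(M_\RR\times0)$, which is not contained in the hyperplane $\sum\epsilon_i=0$. So a generic point $\epsilon$ of this hyperplane is general in the sense of \S\ref{s:index}. Let $\rho=\widetilde\rho_h$. We claim that, for small such $\epsilon$, the contributing trees with limit $h$ are the elements of $S_\rho$.

A contributing tree $T$ with limit $h$ contracts to $T_\rho$, and the lengths $\ell_w(\epsilon)$ give a point of $\sigma_T$ with $\mu=\epsilon$. So $T\in S_\rho$.

Conversely, let $T\in S_\rho$. By Lemma \ref{l:index}, all $\omega_w$ are non-zero and $\ker\mu=\Span\rho$. By uniqueness, the solution of \eqref{eq:flow} for $\epsilon=0$ is $h$. Hence the first step and the lengths of the edges of $T_\rho$ remain positive for small $\epsilon$. The lengths of the other edges of $T$ vanish on $\Span\rho$, so they depend only on the value of $\mu$. As $\epsilon$ is in the interior of $\mu(\sigma_T)$, it is the image of an interior point of $\sigma_T$. So these lengths are positive too, which proves the claim.

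For $q^{1/2}=e^{iu/2}$ we have $[n]_q=\sin(nu/2)/\sin(u/2)$, and each $T$ has $r-1$ vertices. Hence
\[
\big(2\sin(u/2)\big)^{r-1}F^\theta_{r,h}(\bgam;q)=\sum_{T\in S_\rho}\ \prod_{w\in V(T)}2\sin(\omega_wu/2)\,.
\]
Theorem \ref{t:A}, with all $u_v$ equal to $u$, identifies the right side with $\frac{\prod_i|\gamma_i|}{|\gamma|}\GW_\rho(u)$.
\end{proof}

\begin{corollary}\label{c:betti}
Let $Q$ be acyclic. Let $\gamma$ be a primitive dimension vector, different from the $s_j$, with $\iota_\gamma\omega\neq0$, and let $\theta\in\gamma^\perp$ be generic. Then the Betti numbers $b_j$ of the moduli space $M_\gamma^\theta$ of $\theta$-stable representations satisfy
\[
\sum_jb_j\,q^{(j-\dim M_\gamma^\theta)/2}=2\sin(u/2)\sum_{\bgam}\frac1{|\Aut\bgam|}\Bigg(\prod_{i=1}^r\frac{(-1)^{|\gamma_i|-1}}{2\sin(|\gamma_i|u/2)}\Bigg)\sum_h\GW_{\widetilde\rho_h}(u)\,.
\]
Here $\bgam$ runs over the decompositions of $\gamma$ into positive multiples of basis vectors outside $\ker\omega$, and $h$ runs over the attractor flow trees for $\bgam$ with root $\theta$.
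\end{corollary}

\begin{proof}
The left side is $\overline\Omega_\gamma^\theta$. For an acyclic quiver, the integral attractor invariants are $1$ for the basis vectors and $0$ otherwise \cite{Bri}, \cite[\S1.1]{ABflow}. So the only non-zero rational ones are $\overline\Omega^*_{ks_j}=(-1)^{k-1}/(k[k]_q)$. Insert these values and \eqref{eq:B} in \eqref{eq:attr}.
\end{proof}

\begin{example}\label{ex}
Let $Q$ have four vertices, one arrow $1\to2$, $m$ arrows $2\to3$ and one arrow $3\to4$. The form $\omega$ is unimodular. Take $\bgam=(ks_1,s_2,s_3,ls_4)$ with $k,l\geq1$. Consider the trivalent tree which joins $L_1$ to $L_2$, joins $L_3$ to $L_4$, and then joins the two branches. By \eqref{eq:flow}, it underlies an attractor flow tree $h$ for the generic $\theta$ in a non-empty open cone. Its three vertices have multiplicities $\omega_w=k,l,m$ and periods $1,1,m$, and
\[
F^\theta_{4,h}=[k]_q\,[l]_q\,[m]_q\,.
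\]
The usual virtual classes vanish in positive genus. If the periods were omitted from the generating series, then by Theorem \ref{A} the right side of \eqref{eq:B} would be $m\,[k]_q\,[l]_q$. For $m>1$ the periods differ between vertices of the same tree, so they do not amount to a uniform rescaling of $u$.
\end{example}

\begin{remark}\label{r:factor}
Membership in $S_\rho$ can be tested one vertex $v$ of $h$ at a time. Projection along $N_v^\perp$ turns the part of $T$ over $v$ into a plane tree, with leaves on the lines $\gamma_E=\sum_{i\in I_E}\epsilon_i$ for the children $E$ of $v$. The condition is that this plane tree has positive edge lengths. So $F^\theta_{r,h}$ is a product over $v$ of refined counts of plane trees, which are the coefficients of the rank two wall-crossing formula \cite{FS}. Thus $F^\theta_{r,h}(\bgam;q)$ is also what one obtains by applying the refined wall-crossing formula at each vertex of $h$.
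\end{remark}

\section{Global theories and the rank of the Euler form}\label{s:global}

In this section we prove Theorem \ref{C}. Here $\bgam$ is any tuple of $r\geq0$ elements of $\NN^{Q_0}$, and we assume $\omega\neq0$.

\subsection{Global theories}
In \S\ref{s:proof}, the reduced class entered only through the class $\Xi$ on the stratum $B_G$, and the refined multiplicities came from \eqref{eq:vertex}. A global theory is a single class on all of $B$ with the same effect. For a trivalent tree $T$, let $\delta_T\in A^{r-2}(\cM^\ct_{g,r+1})$ be the sum of the strata obtained by distributing the genus $g$ over the vertices of $T$.

\begin{definition}\label{d:global}
A \emph{global theory} for $\omega$ is a collection of classes $\xi_g(\bgam)\in A^{2g}(\cM^\ct_{g,r+1})$, for all $g$ and $\bgam$ with $2g+r>1$, which is compatible with relabelling and satisfies
\begin{equation}\label{eq:global}
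\sum_{g\geq0}(-1)^gu^{2g}\int\lambda_g\,\xi_g(\bgam)\,\delta_T=\prod_{w\in V(T)}\mathsf s(\omega_wu)
\end{equation}
for all $r\geq2$ and all trivalent trees $T$.

It is \emph{supported on log maps} if each $\xi_g(\bgam)$ is pushed forward from the zero locus $Z_g(\bgam)\subset\cM^\ct_{g,r+1}$ of the Abel--Jacobi section of $\cJ\otimes M$ defined by $m_0,\dots,m_r$.

It satisfies the \emph{splitting axiom} if, for a node cutting off a subcurve of genus $g_1$ with markings $I\subset\{1,\dots,r\}$, the pullback of $\xi_g(\bgam)$ by the gluing map is
\[
\xi_{g_1}\big((\gamma_i)_{i\in I}\big)\boxtimes\xi_{g-g_1}\Big((\gamma_i)_{i\notin I},\sum_{i\in I}\gamma_i\Big)\,.
\]
\end{definition}

By \eqref{eq:zero} and Proposition \ref{p:local}, $Z_g(\bgam)$ is the compact type part of the image of $\cM_g(X_\Sigma)$ whenever the latter is defined. Equation \eqref{eq:global} implies
\begin{equation}\label{eq:g1}
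\xi_0=1\,,\qquad\int\lambda_1\,\xi_1(\bgam)\,\delta_T=\frac1{24}\sum_{w\in V(T)}\omega_w^2\,.
\end{equation}

\subsection{An obstruction in genus one}

\begin{lemma}\label{l:g1}
If $\omega$ has rank at least $4$, no global theory is supported on log maps.
\end{lemma}

\begin{proof}
Take $r=3$ and write $\omega_{ij}=\omega(\gamma_i,\gamma_j)$. Choose $\bgam$ such that $m_1,m_2,m_3$ are linearly independent and $\omega_{23}(\omega_{12}+\omega_{13})\neq0$. Both conditions are non-empty and Zariski open, so they can be met by dimension vectors. Let $T$ be the trivalent tree joining $L_1$ to $L_2$, and $T'$ the one joining $L_1$ to $L_3$.

Let $\Delta_{ij}\in A^1(\cM^\ct_{1,4})$ be the pullback of the zero section of the universal elliptic curve by $x_i-x_j$. It is the sum of the boundary divisors whose rational side contains $x_i$ and $x_j$. Comparing the coefficients of the boundary divisors gives
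\[
\delta_T-\delta_{T'}=\Delta_{12}+\Delta_{03}-\Delta_{13}-\Delta_{02}\,.
\]
On $Z_1(\bgam)$ we have $\sum_{i=1}^3(x_i-x_0)\otimes m_i=0$. As the $m_i$ are independent, one integer $k\geq1$ kills all the differences $x_i-x_j$. The class of the zero section restricts to zero on the $k$-torsion of the universal elliptic curve. Indeed, the non-zero torsion is disjoint from the zero section, and the self-intersection $-\lambda_1$ vanishes rationally on $\cM_{1,1}$. So $\delta_T-\delta_{T'}$ annihilates every class pushed forward from $Z_1(\bgam)$.

On the other hand, \eqref{eq:g1} gives
\[
24\int\lambda_1\xi_1(\bgam)(\delta_T-\delta_{T'})=\omega_{12}^2+(\omega_{13}+\omega_{23})^2-\omega_{13}^2-(\omega_{12}-\omega_{23})^2=2\omega_{23}(\omega_{12}+\omega_{13})\,,
\]
which is non-zero.
\end{proof}

\subsection{An obstruction in genus two}
We first attach to $\omega$ a cohomology class on $E\otimes N$, for any elliptic curve $E$. Let $(\mathsf a,\mathsf b)$ be a symplectic basis of $H_1(E,\Z)$. For $s,t\in\Q$, pull back $\omega$ by the map $H_1(E)\otimes N\to N_\Q$ which sends $\mathsf a\otimes n+\mathsf b\otimes n'$ to $sn+tn'$. The result is a binary quadratic form $s^2\omega_{\mathsf{aa}}+2st\,\omega_{\mathsf{ab}}+t^2\omega_{\mathsf{bb}}$ whose coefficients are $2$-forms. Its discriminant gives an $\mathrm{SL}_2$-invariant class
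\[
\zeta=\tfrac23\big(\omega_{\mathsf{ab}}\wedge\omega_{\mathsf{ab}}-\omega_{\mathsf{aa}}\wedge\omega_{\mathsf{bb}}\big)\in H^4(E\otimes N)\,.
\]
Omitting tensor signs, we have
\begin{multline}\label{eq:zeta}
\zeta(\mathsf an_1,\mathsf an_2,\mathsf bp_1,\mathsf bp_2)=-\tfrac23\,\omega(n_1,n_2)\,\omega(p_1,p_2)\\
-\tfrac13\big(\omega(n_1,p_1)\,\omega(n_2,p_2)-\omega(n_1,p_2)\,\omega(n_2,p_1)\big)\,.
\end{multline}
On quadruples of vectors $\mathsf an$ and $\mathsf bn$, the form $\zeta$ vanishes unless there are two of each kind. By \eqref{eq:zeta}, the pullback of $\zeta$ by the map $E^2\to E\otimes N$, $(x,x')\mapsto x\otimes n+x'\otimes n'$, has degree
\begin{equation}\label{eq:zetadeg}
\zeta(\mathsf an,\mathsf bn,\mathsf an',\mathsf bn')=\omega(n,n')^2\,.
\end{equation}

For a curve of compact type with Jacobian $J$, let $\varphi\colon J^r\to J\otimes N$ be the map $(y_i)\mapsto\sum y_i\otimes\gamma_i$. Let $\mathsf p\colon\cM^\ct_{g,r+1}\to\cJ^r$ be the extension to compact type of $(x_i-x_0)_{1\leq i\leq r}$. Here $\cJ$ is the universal Jacobian over $\cM_{1,1}$ if $g=1$, and over $\cM_2^\ct$ if $g=2$. The map $\mathsf p$ is proper. We denote by $F_r(E)$ the fibre of $\cM^\ct_{1,r+1}\to\cM_{1,1}$ over $E$. It is smooth and projective, and $\mathsf p\colon F_r(E)\to E^r$ is birational.

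\begin{lemma}\label{l:zeta}
If a global theory satisfies the splitting axiom, then $\mathsf p_*\big(\xi_1(\bgam)|_{F_r(E)}\big)=\varphi^*\zeta$ in $H^4(E^r)$.
\end{lemma}

\begin{proof}
For $r\leq1$ both sides vanish, so let $r\geq2$. Both sides are $\mathrm{SL}_2$-invariant, the left side because it is the restriction of a class on the universal family. The Poincar\'e pairing is perfect on the invariant part of $H^*(E^r)$. By the first fundamental theorem of invariant theory, this part is generated in degree two, hence by the classes of the divisors $\{x_i=x_j\}$ for $0\leq i<j\leq r$. These pull back to sums of boundary divisors on $F_r(E)$. Products of boundary divisors on $F_r(E)$ are linear combinations of boundary strata, because $\psi$-classes are boundary classes in genus at most one. So it suffices to show that $\xi_1(\bgam)$ and $\mathsf p^*\varphi^*\zeta$ have the same degree on each two-dimensional stratum of $F_r(E)$.

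On such a stratum, both classes are pulled back from the factor given by the vertex of genus one. For $\xi_1$ this follows from the splitting axiom and $\xi_0=1$. If that vertex has valence at most two, its factor has dimension at most one and both degrees vanish. Otherwise it is trivalent, with children of classes $\gamma'$ and $\gamma''$, and the stratum is $F_2(E)$. The class of $F_2(E)$ in $\Mbar_{1,3}$ is $24\lambda_1$. So the first degree is $\omega(\gamma',\gamma'')^2$ by \eqref{eq:g1}, and the second is the same by \eqref{eq:zetadeg}.
\end{proof}

\begin{lemma}\label{l:g2}
If a global theory satisfies the splitting axiom, then $\omega$ has rank $2$.
\end{lemma}

\begin{proof}
Let $J=E_1\times E_2$ be a product of elliptic curves. We first show that $\zeta\boxtimes\zeta\in H^8(J\otimes N)$ is invariant under $\mathrm{Sp}_4(\Z)$.

Let $\bgam$ list each basis vector $s_j$ twice, so that $r=2d$. Consider the classes $\eta=\mathsf p_*\xi_2(\bgam)$ and $\eta_0=\mathsf p_*1$ on $\cJ^r$. Their restrictions to a fibre over $\cM_2^\ct$ are invariant under the monodromy group $\mathrm{Sp}_4(\Z)$. The map $\cM^\ct_{2,r+1}\to\cM_2^\ct$ is flat with reduced fibres, so these restrictions are sums of push-forwards from the irreducible components of its fibre.

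Over the nodal curve $E_1\cup E_2$, the components are indexed by the distributions of the markings between $E_1$ and $E_2$. Each is a product $F_{r_1}(E_1)\times F_{r_2}(E_2)$. On it, $\mathsf p$ factors through $E_1^{r_1}\times E_2^{r_2}$, and $\varphi\circ\mathsf p$ is the product of the corresponding maps in genus one. The splitting axiom and Lemma \ref{l:zeta} give
\[
\eta=\varphi^*(\zeta\boxtimes\zeta)\cup\eta_0\qquad\text{in }H^*(J^r)\,.
\]
Let $\beta$ be the difference between $\zeta\boxtimes\zeta$ and one of its translates under $\mathrm{Sp}_4(\Z)$. Since $\eta$ and $\eta_0$ are invariant, $\varphi^*\beta\cup\eta_0=0$.

Transport this identity to the Jacobian $J'$ of a smooth curve $C$. There $\eta_0$ is the push-forward of $[C^{r+1}]$ by a generically finite map. The image has dimension $2d+1$, and $\varphi$ maps it onto $J'\otimes N$, because each basis vector occurs twice and $C^2\to J'$ is surjective. So for an ample class $H$ on $(J')^r$, the class $\varphi_*(\eta_0\cup H)\in H^0(J'\otimes N)$ is a positive number. The projection formula gives $\beta=0$, as claimed.

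As $\mathrm{Sp}_4(\Z)$ is Zariski dense, $\zeta\boxtimes\zeta$ is killed by $\mathfrak{sp}_4$. Let $(\mathsf a_j,\mathsf b_j)$ be a symplectic basis of $H_1(E_j)$. Let $X\in\mathfrak{sp}_4$ send $\mathsf a_1$ to $\mathsf a_2$, send $\mathsf b_2$ to $-\mathsf b_1$, and kill $\mathsf a_2$ and $\mathsf b_1$. Choose $p_1,p_2\in N_\Q$ with $\omega(p_1,p_2)=1$, and define a $2$-form on $N_\Q$ by $\chi(n,n')=\zeta(\mathsf an,\mathsf an',\mathsf bp_1,\mathsf bp_2)$. Evaluate $X\cdot(\zeta\boxtimes\zeta)=0$ on the eight vectors
\[
\mathsf a_1n_1,\ \mathsf a_1n_2,\ \mathsf a_1n_3,\ \mathsf a_2n_4,\ \mathsf b_1p_1,\ \mathsf b_1p_2,\ \mathsf b_2p_1,\ \mathsf b_2p_2\,.
\]
A term can be non-zero only if each of $\mathsf a_1,\mathsf a_2,\mathsf b_1,\mathsf b_2$ occurs twice in it, that is, only if $X$ acts on one of the first three vectors. We obtain
\[
\chi(n_1,n_2)\chi(n_3,n_4)-\chi(n_1,n_3)\chi(n_2,n_4)+\chi(n_2,n_3)\chi(n_1,n_4)=0
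\]
for all $n_1,\dots,n_4$. So $\chi$ has rank at most two. By \eqref{eq:zeta}, $\chi$ is the direct sum of $-\omega$ on $\Span(p_1,p_2)$ and of $-\frac23\omega$ on the orthogonal complement of this plane for $\omega$. Hence $\chi$ and $\omega$ have the same rank.
\end{proof}

\begin{theorem}[\textbf{Theorem \ref{C}}]
If $\omega$ has rank $2$, it admits a global theory which is supported on log maps and satisfies the splitting axiom. If $\omega$ has rank at least $4$, no global theory has either property.
\end{theorem}

\begin{proof}
The second statement follows from Lemmas \ref{l:g1} and \ref{l:g2}, whose proofs use only classes of genus at most $1$ and at most $2$ respectively.

Suppose that $\omega$ has rank $2$. Then all slopes lie in the rank two lattice $P=M\cap\iota_{N_\RR}\omega$. Let $\varpi$ be its period, and let $\xi_g(\bgam)$ be $\varpi^{2g}$ times the pullback of the zero section of $\cJ\otimes P$ by the Abel--Jacobi section. This class is supported on $Z_g(\bgam)$. It satisfies the splitting axiom, because the Jacobian and the Abel--Jacobi section split along a separating node. Finally, \eqref{eq:global} follows from \eqref{eq:BR}, as in \eqref{eq:vertex}.
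\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. \textbf{18} (2014), 465--488.

\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018), 595--620.

\bibitem{AP} S.~Alexandrov and B.~Pioline, \emph{Attractor flow trees, BPS indices and quivers}, Adv. Theor. Math. Phys. \textbf{23} (2019), 627--699.

\bibitem{ABflow} H.~Arg\"uz and P.~Bousseau, \emph{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, Compos. Math. \textbf{158} (2022), arXiv:2102.11200.

\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \emph{Quivers, flow trees, and log curves}, arXiv:2302.02068.

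\bibitem{ABcl} H.~Arg\"uz and P.~Bousseau, \emph{Quivers and curves in higher dimension}, arXiv:2308.07270.

\bibitem{Bl1} T.~Blomme, \emph{Refined count for rational tropical curves in arbitrary dimension}, arXiv:2010.05777.

\bibitem{Bl2} T.~Blomme, \emph{Refined count of oriented real rational curves}, arXiv:2107.07286.

\bibitem{Bou1} P.~Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. \textbf{215} (2019), 1--79.

\bibitem{Bou2} P.~Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. \textbf{24} (2020), 1297--1379.

\bibitem{Bri} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017), 523--561.

\bibitem{BR} A.~Buryak and P.~Rossi, \emph{Quadratic double ramification integrals and the noncommutative KdV hierarchy}, Bull. Lond. Math. Soc. \textbf{53} (2021), arXiv:1909.11617.

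\bibitem{FS} S.~A.~Filippini and J.~Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. \textbf{151} (2015), 1543--1567.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GM} W.~D.~Gillam and S.~Molcho, \emph{A theory of stacky fans}, arXiv:1512.07586.

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013), 451--510.

\bibitem{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in Handbook of moduli, Vol.~I, International Press, 2013.

\bibitem{KSU} P.~Kennedy-Hunt, Q.~Shafi and A.~Urundolil Kumaran, \emph{Tropical refined curve counting with descendants}, arXiv:2307.09436.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in Homological mirror symmetry and tropical geometry, Springer, 2014.

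\bibitem{MW} S.~Marcus and J.~Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1207--1250.

\bibitem{MR} D.~Maulik and D.~Ranganathan, \emph{The GW/PT conjectures for toric pairs}, arXiv:2603.07772.

\bibitem{Par} B.~Parker, \emph{Three dimensional tropical correspondence formula}, Comm. Math. Phys. \textbf{353} (2017), 791--819.

\bibitem{Ran} D.~Ranganathan, \emph{Skeletons of stable maps I: rational curves in toric varieties}, J. Lond. Math. Soc. \textbf{95} (2017), 804--832.

\bibitem{RUK} D.~Ranganathan and A.~Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.

\end{thebibliography}

\end{document}
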